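# Causality and well-posedness of the gravitational wave modes of $f(R,P,Q)$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Around flat space, a Lagrangian $f(R,P,Q)$, with $P=R_{ab}R^{ab}$ and $Q=R_{abcd}R^{abcd}$, generically propagates a graviton, a scalar and a massive spin-2 ghost. We obtain in closed form the characteristic polynomial of these eight modes on an arbitrary four-dimensional background. We then classify all analytic theories with a Minkowski vacuum and an Einstein term. Unless $f$ is a function of $R$ plus constant multiples of the Weyl-squared and Gauss–Bonnet terms, there are vacuum solutions of arbitrarily small curvature on which some mode is superluminal or unstable at high frequency. One family of theories has only null characteristics and still fails, because waves of wavenumber $k$ grow at a rate proportional to $k^{1/3}$. On their regular branches, the surviving theories have causal and well-posed linear perturbations.

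## I. Introduction

Interferometers now observe gravitational waves (GWs) routinely, and the speed of these waves agrees closely with that of light [1]. Searches for further modes are motivated in part by theories with higher order curvature invariants. It is therefore important to know which of these theories propagate their modes consistently once the background is curved.

Bogdanos, Capozziello, De Laurentis and Nesseris [2] linearized $f(R,P,Q)$ gravity around Minkowski space. They found a massless graviton, a massive scalar and a massive spin-2 ghost, in agreement with earlier work [3]. The spectrum is now known for every Lagrangian built from the Riemann tensor on maximally symmetric backgrounds [4], and degenerate Lagrangians have been examined by Hamiltonian methods [5]. Such backgrounds, however, cannot distinguish a general theory from a quadratic one.

On other backgrounds, results are available for particular theories. The Cauchy problem is well posed for $f(R)$ gravity [6] and for quadratic gravity [7]. Ali and Suneeta [8] showed that quadratic gravity has only null characteristics, whereas Einsteinian cubic gravity has non-null ones. Superluminal modes occur in cosmologies with Gauss–Bonnet couplings [9], and quartic corrections, treated perturbatively, change the speed of the graviton [10].

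There are also two recent general results. Figueras, Held and Kovács [11] made polynomial theories well posed by adding terms with more derivatives. Thaalba, Abalos and Bezares [12] showed that higher derivative theories with curvature-independent characteristic speeds are only weakly hyperbolic, so that their well-posedness depends on lower order terms. Neither result determines which unmodified $f(R,P,Q)$ theories are causal and well posed.

We answer this question for the whole analytic class. The only such theories are

$$f=F(R)+\alpha\,C_{abcd}C^{abcd}+\beta\,\mathcal G ,\tag{1.1}$$

where $\alpha,\beta$ are constants, $C_{abcd}$ is the Weyl tensor and $\mathcal G=Q-4P+R^2$. That these theories are well behaved is essentially the content of [6,7]. The converse and the general dispersion relation are, to our knowledge, new.

In Sect. II we derive the dispersion relation and show that the backgrounds we need are vacuum solutions. In Sect. III we extract the conditions for causality. Sect. IV treats two families that pass these conditions but fail on anisotropic backgrounds. In Sect. V we deal with the theories without a spin-2 ghost and complete the classification. Sect. VI contains the conclusions.

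## II. Higher order gravity on a curved background

Consider the action $\int d^4x\sqrt{-g}\,f(R,P,Q)$, with signature $(-,+,+,+)$ and the curvature conventions of [2]. We assume that $f$ is real analytic near the origin, with $f(0)=0$ and $F_0\equiv f_R(0)>0$.

We look for two pathologies of the equations linearized about a vacuum solution.

**(A) Acausality.** The characteristic polynomial is not identically zero and, in some orthonormal frame, vanishes at a real timelike covector or at a covector with real spatial part and non-real frequency. The first case is a superluminal mode and the second is a loss of hyperbolicity.

**(B) Loss of continuous dependence.** For all large wavenumbers $k$ there are perturbations whose Cauchy data are bounded by a power of $k$, while a gauge invariant amplitude at a fixed later time exceeds $\exp(ck^{1/3})$, with $c>0$. No Sobolev estimate can then hold, even with a finite loss of derivatives.

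### A. The dispersion relation

Let $S_{ab}$ be the traceless Ricci tensor, and put $S=S_{ab}S^{ab}$ and $W=C_{abcd}C^{abcd}$. Then

$$P=S+\tfrac14R^2,\qquad Q=W+2S+\tfrac16R^2,\qquad \mathcal G=W-2S+\tfrac16R^2 .\tag{2.1}$$

Write $f=L(R,S,W)$ and define

$$w=L_W+\tfrac12L_S=\tfrac12(f_P+4f_Q),\qquad M=\operatorname{Hess}L+\operatorname{diag}(\tfrac16L_S,0,0).\tag{2.2}$$

We denote by $N$ the matrix of cofactors of the symmetric $3\times3$ matrix $M$.

The highest derivative part of the curvature of a wave $h_{ab}e^{ik\cdot x}$ is

$$\delta R_{abcd}=\tfrac12(k_ak_ch_{bd}+k_bk_dh_{ac}-k_ak_dh_{bc}-k_bk_ch_{ad}).\tag{2.3}$$

The fourth order symbol of the field equations, viewed as a quadratic form in $h$, is the second derivative of $f$ in the direction (2.3) at fixed metric.

Take $k$ timelike and put $s=k^ak_a$ and $\theta_{ab}=g_{ab}-k_ak_b/s$. Modulo gauge, $h=\bar h+\tau\theta/3$, with $\bar h$ transverse and traceless. We introduce

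$$\sigma=S_{ab}k^ak^b,\qquad U_{ab}=s\,S^{TT}_{ab},\qquad V_{bd}=4C_{abcd}k^ak^c,$$

where $TT$ is the transverse traceless projection. A dot will denote full contraction. Since $\delta R_{ab}=\frac12(sh_{ab}+k_ak_b\tau)$, we find

$$\begin{gathered}\delta R=s\tau,\qquad \delta S=\tfrac23\sigma\tau+U\cdot\bar h,\qquad \delta W=V\cdot\bar h,\\ \delta S_{ab}\delta S^{ab}=\tfrac14s^2\left(\bar h\cdot\bar h+\tfrac13\tau^2\right),\qquad \delta C\cdot\delta C=\tfrac12s^2\,\bar h\cdot\bar h .\end{gathered}\tag{2.4}$$

Let $i=1,\dots,5$ label an orthonormal basis of transverse traceless tensors, and put $\mathbf a=(s,\frac23\sigma,0)$ and $\mathbf b_i=(0,U_i,V_i)$. The symbol is

$$ws^2\,\bar h\cdot\bar h+\Big(\tau\mathbf a+\sum_i\bar h_i\mathbf b_i\Big)M\Big(\tau\mathbf a+\sum_i\bar h_i\mathbf b_i\Big).\tag{2.5}$$

We expand its determinant in the principal minors of the second term, which has rank at most three. Only minors containing the $\tau$ row contribute, and they give

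$$(ws^2)^5\,\mathbf aM\mathbf a+(ws^2)^4\sum_i(\mathbf a\times\mathbf b_i)N(\mathbf a\times\mathbf b_i)+(ws^2)^3\det M\sum_{i<j}\det(\mathbf a,\mathbf b_i,\mathbf b_j)^2 .$$

With $\mathbf m=(\frac23\sigma,-s,0)$ and $\mathbf e=(0,0,1)$, we have $\mathbf a\times\mathbf b_i=V_i\mathbf m+sU_i\mathbf e$ and $\det(\mathbf a,\mathbf b_i,\mathbf b_j)=s(U_iV_j-U_jV_i)$. The determinant is therefore $w^3s^8\Pi$, where

$$\begin{aligned}\Pi={}&w^2s^2\,\mathbf aM\mathbf a+w\left[V^2\,\mathbf mN\mathbf m+2s\,(U\cdot V)\,\mathbf mN\mathbf e+s^2U^2N_{WW}\right]\\&+\det M\left[U^2V^2-(U\cdot V)^2\right].\end{aligned}\tag{2.6}$$

This is a polynomial of degree eight in $k$, because

$$U\cdot V=s\,S^{ab}V_{ab},\qquad U^2=s^2S-2s\,S_{ac}S^c{}_bk^ak^b+\tfrac23\sigma^2 .\tag{2.7}$$

Now pass to the synchronous gauge $h_{0a}=0$. The projection of spatial covectors onto $k^\perp$ has Jacobian $|k_0^2/s|^{1/2}$, so the determinant acquires the factor $(k_0^2/s)^4$. Removing the gauge factor $k_0^8$ leaves the characteristic polynomial

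$$\boxed{\ \Delta(k)=w^3s^4\,\Pi(k).\ }\tag{2.8}$$

As a polynomial identity, this holds for all $k$. *Whenever $\Delta\not\equiv0$ there are eight modes. Four follow the light cone and the other four obey $\Pi=0$.*

As a check, flat space gives $\Delta=w^5M_{RR}s^8$, with $M_{RR}=f_{RR}+\frac23(f_P+f_Q)$. This is nonzero precisely when the masses found in [2], namely $m_0^2=F_0/(3M_{RR})$ and $m_2^2=-F_0/(2w)$, are both finite.

### B. Vacuum solutions with prescribed curvature

Before using (2.8) we must know which curvatures occur in vacuum. The corresponding question for Einstein's equations was settled by Gasqui [13].

Fix an algebraic curvature tensor with $\Delta\not\equiv0$, and an analytic metric having this curvature at the origin. Choose Gaussian coordinates, $g=-dt^2+\gamma_{ij}dx^idx^j$, such that $\Delta(dt)\ne0$. The field equations $\mathcal E^{ab}=0$ are linear in the fourth derivatives, and

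$$\mathcal E^{ij}=(\mathcal K\,\partial_t^4\gamma)^{ij}+\dots,$$

where $\mathcal K$ depends on at most two derivatives of the metric and is invertible. The identity $\nabla_a\mathcal E^{ab}=0$, read at the level of the symbol, gives

$$\mathcal E^{0j}=-(\mathcal K\,\partial_i\partial_t^3\gamma)^{ij}+\dots,\qquad \mathcal E^{00}=(\mathcal K\,\partial_i\partial_j\partial_t^2\gamma)^{ij}+\dots\tag{2.9}$$

In each expression the omitted fourth derivatives contain fewer time derivatives than the displayed ones.

Choose constant tensors $A^{(j)}$ with $(\mathcal KA^{(j)})^{1i}=\delta^{ij}$ at the origin. On $t=0$, keep $\gamma$ and $\partial_t\gamma$, add $vA^{(1)}$ to $\partial_t^2\gamma$, and set $\partial_t^3\gamma=\sum_ju_jA^{(j)}$. By (2.9), the four constraints can be solved for $\partial_1^2v$ and $\partial_1u_j$. They contain at most two derivatives of $v$ and one of $u_j$, so they form a Cauchy–Kovalevskaya system in $x^1$. We solve it with $v=\partial_1v=u_j=0$ on $x^1=0$, which leaves the curvature at the origin unchanged.

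A second application of the Cauchy–Kovalevskaya theorem solves $\mathcal E^{ij}=0$ in $t$. The Bianchi identity is then a linear homogeneous first order system for $\mathcal E^{0a}$ with zero data, so $\mathcal E^{0a}=0$. Hence *every curvature tensor with $\Delta\not\equiv0$ occurs at a point of a local analytic vacuum solution.*

## III. Waves along a principal direction and the conditions for causality

In this section we assume that $w\not\equiv0$ and that (A) does not occur for any sufficiently small curvature. Fix small values of $(R,S,W)$ with $S>0$, $W>0$ and $w\neq0$. The quantities $w$, $M$ and $N$ are then fixed, but the curvature tensor can still be varied.

Null curvatures were used to probe characteristics in [8,14]. Here we superpose a null part on a curvature with nonzero invariants. In an orthonormal frame let $\ell^a=(1,0,0,1)$ and $E=dx^2-dy^2$, and take the traceless Ricci tensor

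$$\lambda(-dt^2+dz^2-dx^2-dy^2)+\mu E+p\,\ell\otimes\ell,\qquad 4\lambda^2+2\mu^2=S,\tag{3.1}$$

with $\lambda,\mu>0$. The Weyl tensor is the sum of two pieces. One is purely electric of type D, with axis $z$ and amplitude $b=\sqrt{3W}$. The other is of type N along $\ell$, with polarization $E$ and amplitude $q$. The invariants do not depend on $\lambda$, which ranges over an interval, or on the small parameters $p$ and $q$.

Let $k$ lie in the $(t,z)$ plane and put $n=(k\cdot\ell)^2$. Let $Z$ be the transverse traceless part of the projector onto the direction of that plane orthogonal to $k$. The amplitudes are normalized so that

$$\sigma=\lambda s+pn,\qquad U=(2\lambda s-pn)Z+\mu sE,\qquad V=bsZ+qnE,\tag{3.2}$$

where $Z^2=\frac23$, $E^2=2$ and $Z\cdot E=0$. It follows that

$$\Pi=\sum_{j=0}^4c_j(\lambda,p,q)\,s^{4-j}n^j,\tag{3.3}$$

with $c_j$ homogeneous of degree $j$ in $(p,q)$.

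For $k_a=(-\omega,0,0,1)$ we have $r\equiv s/n=(1+\omega)/(1-\omega)$. Positive $r$ corresponds to $-1<\omega<1$. Negative $r$ corresponds to timelike $k$, with $r=-1$ representing $k=dt$. Non-real $r$ corresponds to non-real $\omega$.

If two coefficients in (3.3) are nonzero, there is a root $r\ne0$. Reversing the sign of $(p,q)$ turns it into $-r$. At least one of $\pm r$ is not a positive real number, and Sect. II B then supplies a vacuum solution with (A). Hence $c_ic_j=0$ for $i\neq j$. Since the $c_j$ are analytic on a connected parameter set, *at most one of them is not identically zero.* We apply this rule in three steps.

First, the coefficient of $q^2$ in $\Pi$ is $2n^2$ times

$$\begin{aligned}w\,\mathbf mN\mathbf m+d\,(2\lambda s-pn)^2={}&\left[(x_2+4d)\lambda^2+x_1\lambda+x_0\right]s^2\\&+\left[(2x_2-4d)\lambda+x_1\right]psn+\left[x_2+d\right]p^2n^2,\end{aligned}\tag{3.4}$$

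where $d=\frac23\det M$, $x_2=\frac49wN_{RR}$, $x_1=-\frac43wN_{RS}$ and $x_0=wN_{SS}$. Two of the three brackets must vanish identically in $\lambda$, and every choice gives $d=x_2=0$. Thus $N$ has rank at most one and $N_{RR}=0$, so its whole first row vanishes. For all $k$, Eq. (2.6) now reduces to

$$\Pi=ws^2\Theta,\qquad\Theta=w\,\mathbf aM\mathbf a+N_{SS}V^2-2N_{SW}\,U\cdot V+N_{WW}U^2 .\tag{3.5}$$

Second, the terms of $\Theta$ that contain $q$ are $2N_{SS}q^2n^2-4N_{SW}\mu q\,sn$. The rule gives $N_{SS}N_{SW}=0$. Since $N_{SW}^2=N_{SS}N_{WW}$, we obtain

$$N_{SW}=0,\qquad N_{SS}N_{WW}=0 .\tag{3.6}$$

Third, what remains is

$$\Theta=\left[y_0+y_1\lambda+y_2\lambda^2\right]s^2+\left[y_1+2y_2\lambda\right]psn+\left[(y_2+2N_{WW})p^2+2N_{SS}q^2\right]n^2,\tag{3.7}$$

with

$$y_0=wM_{RR}+SN_{WW}+\tfrac23b^2N_{SS},\qquad y_1=\tfrac43wM_{RS},\qquad y_2=\tfrac49wM_{SS}-\tfrac43N_{WW}.$$

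If the second bracket is not identically zero, neither is the first. Therefore $y_1=y_2=0$.

If $y_0\neq0$, the last bracket must vanish, and $N_{SS}=N_{WW}=0$. If $y_0=0$, the background $p=q=0$ has $\Delta(dt)=0$, which avoids (A) only if $\Theta$ vanishes for all $k$. For null $k$, Eq. (2.7) gives $\Theta=2N_{WW}\sigma^2+N_{SS}V^2$. Take $k_a=(-1,0,1,0)$. Then $\sigma=-2\lambda-\mu\ne0$, and $V^2\ne0$ because $k$ is not a principal null direction. By (3.6), we again obtain $N_{SS}=N_{WW}=0$.

In both cases $N=0$ and $M_{SS}=0$. Thus $M$ has rank at most one and its $S$ row vanishes. This holds on an open set of invariants, and so everywhere by analyticity. In particular $L_S$ is constant, and (2.1) allows us to exchange $S$ for $\mathcal G$. We conclude that *if $w\not\equiv0$, the absence of (A) requires*

$$f=F(R,W)+\beta\mathcal G,\qquad F_{RR}F_{WW}=F_{RW}^2 .\tag{3.8}$$

For these theories $w=F_W$ and $\Delta=F_W^5F_{RR}\,s^8$.

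As an example, consider $f=R+R^2/(6m_0^2)-W/(2m_2^2)+\kappa W^2$ on a Ricci-flat plane wave, which is an exact solution [15]. With $\lambda=\mu=b=p=0$, Eq. (2.6) gives $r^2=8\kappa m_2^2q^2$. For $\kappa>0$ one mode is superluminal, and for $\kappa<0$ the frequencies are complex.

## IV. Gravitational waves on anisotropic backgrounds

A solution of (3.8) that is not of the form (1.1) belongs to one of two families. Either $F=F_0R+J(W)$ with $J''\not\equiv0$, or $F_{RW}\not\equiv0$. In the first family $\Delta$ vanishes identically, and in the second all its zeros are null. Both require a finer analysis. We drop the topological term.

Put $\phi=F_R$ and consider the metrics

$$g=\frac{\rho^2}{\phi}\left[e^{2\nu}(-dt^2+dz^2)+e^{2\psi}dx^2+e^{-2\psi}dy^2\right],\tag{4.1}$$

where all functions depend on $x^A=(t,z)$. In this section, indices and $\Box=-\partial_t^2+\partial_z^2$ refer to the flat two-metric. Define

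$$D=\Box\nu-2(\partial\psi)^2,\qquad H_{AB}=\left[\partial_A\partial_B\psi-2\,\partial_{(A}\nu\,\partial_{B)}\psi\right]^{\rm tracefree}.$$

Up to a divergence in the first line,

$$\begin{aligned}\sqrt{-g}\,\phi R&=-2\rho^2\left[\Box\nu+(\partial\psi)^2\right]+6(\partial\rho)^2-\frac{3\rho^2}{2\phi^2}(\partial\phi)^2,\\ \sqrt{-g}\,W&=e^{-2\nu}\mathcal W,\qquad \mathcal W=\tfrac43D^2+8H_{AB}H^{AB}.\end{aligned}\tag{4.2}$$

By translation and reflection symmetry, the field equations consist of those of the reduced action and two constraints $\mathcal C_{AB}=0$. The constraints come from tracefree variations of the two-metric. When the other equations hold, the Bianchi identity gives $\partial^A\mathcal C_{AB}=0$.

Our backgrounds depend only on $t$. They have $H_{AB}dx^Adx^B=H_+(dt^2+dz^2)$, with $H_+=\frac12\ddot\psi-\dot\nu\dot\psi$. The only nontrivial constraint is that the conserved energy vanishes. This energy is affine in the third time derivatives, and their coefficient is minus the Hessian of the Lagrangian in the accelerations applied to the velocities. If that Hessian is invertible and $\dot\psi\neq0$, the constraint can be met by a choice of third derivatives. The ordinary differential equations then give an analytic vacuum solution.

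### A. Nonlinear functions of the Weyl invariant

Let $F=F_0R+J(W)$, so that $\phi=F_0$. By analyticity, $J'$, $J''$ and $J'+2WJ''$ are all nonzero for small $W>0$. The Hessian in $(\ddot\nu,\ddot\psi)$ is therefore invertible there. At $t=0$ choose small first and second derivatives of $\nu$ and $\psi$, with $\dot\psi\ne0$, $D=0$ and $H_+\ne0$, and take $\dot\rho=0$. The $\rho$ equation then gives a small $\ddot\rho$, so the curvature is small.

The $\rho$ equation is of second order in all fields. The $\nu$ and $\psi$ equations are of fourth order in $\nu,\psi$ and of second order in $\rho$. The characteristic determinant is thus proportional to $s$ times the determinant of (2.5) on the span of $Z$ and $E$, that is, to $s^3(J's^2+J''V^2)$. For orthonormal components $k_a=(-\omega,0,0,k)$ we have $V^2=2W(\omega^2+k^2)^2$ at $t=0$. The non-null characteristics therefore obey

$$\frac{k^2-\omega^2}{k^2+\omega^2}=\pm\sqrt{-\frac{2WJ''}{J'}}\neq0 .\tag{4.3}$$

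They are physical, since residual gauge modes and constraint violations travel on $s=0$. For real $|\omega|\le|k|$ the left side is nonnegative, so at least one of the two signs gives (A).

### B. A Weyl term coupled to the scalar mode

Now let $F_{RW}\not\equiv0$. By (3.8), $F_{RR}\not\equiv0$. The homogeneous metrics (4.1) allow arbitrary small values of $R$ and of the diagonal electric Weyl tensor. We can therefore choose a background of arbitrarily small curvature on which $F_{RR}$, $F_W$, $F_{RW}$, $H_+$ and $\dot\psi$ are nonzero at $t=0$. The Hessian in the three metric accelerations is invertible because $\Delta(dt)\neq0$.

Equation (3.8) says that $F_W$ is locally a function $\alpha(\phi)$, with $\alpha'=F_{RW}/F_{RR}\ne0$. The combination $\mathcal U=\phi R+\alpha W-F$ has differential $(R+\alpha'W)d\phi$, so it too depends only on $\phi$. The theory is locally equivalent to

$$\phi R-\mathcal U(\phi)+\alpha(\phi)W,\tag{4.4}$$

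since the equation for $\phi$ is algebraic and nondegenerate: $\mathcal U''-\alpha''W=1/F_{RR}$. Evidence of ill-posedness for the analogous Chern–Simons coupling was given in [16].

With $\bar\alpha=\alpha e^{-2\nu}$, the equations for $\psi$, $\nu$, $\phi$ and $\rho$ are

$$\begin{aligned}&16\,\partial_A\partial_B(\bar\alpha H^{AB})+\partial_A\!\left(32\bar\alpha H^{AB}\partial_B\nu+\tfrac{32}3\bar\alpha D\,\partial^A\psi+4\rho^2\partial^A\psi\right)=0,\\&\Box\!\left(\tfrac83\bar\alpha D-2\rho^2\right)+32\,\partial_A(\bar\alpha H^{AB}\partial_B\psi)-2\bar\alpha\mathcal W=\dots,\\&3\rho^2\phi^{-2}\,\Box\phi+\alpha'e^{-2\nu}\mathcal W=\dots,\\&3\,\Box\rho+\rho\,\Box\nu=\dots,\end{aligned}\tag{4.5}$$

where the dots contain at most first derivatives.

We linearize with $z$ dependence $e^{ikz}$, $k\gg1$. We use the identity

$$\partial_BH^{AB}=\tfrac12\partial^A\Box\psi-\partial^A\nu\,\Box\psi-\partial^A\psi\,\Box\nu$$

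and the background relation $H^{AB}\partial_A\partial_B=-H_+(2k^2+\Box)$. The result is

$$\Box^2\delta\psi=A_1k^2\delta\phi+r_4,\quad\ \Box\delta\phi=A_2k^2\delta\psi+r_2,\quad\ \Box^2\delta\nu=r_4',\quad\ \Box\delta\rho=r_2',\tag{4.6}$$

with the nonzero coefficients

$$A_1=\frac{4\alpha'H_+}{\alpha},\qquad A_2=\frac{32\,\alpha'H_+\phi^2e^{-2\nu}}{3\rho^2}.$$

The remainders are linear combinations, with bounded coefficients, of the following terms.

- For $r_2$ and $r_2'$: $\Box\delta\psi$, $\Box\delta\nu$, and derivatives of order at most one of the four perturbations.
- For $r_4$ and $r_4'$: the same terms, together with $\Box\delta\phi$, $\Box\delta\rho$, second derivatives of $\delta\psi$ and $\delta\nu$, and first derivatives of $\Box\delta\psi$ and $\Box\delta\nu$.

Introduce

$$Y=\left(\delta\psi,\ k^{-4/3}\Box\delta\psi,\ k^{-2/3}\delta\phi,\ k^{-1/3}\delta\nu,\ k^{-4/3}\Box\delta\nu,\ k^{-2/3}\delta\rho\right)$$

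and $\|Y\|=|Y|+|\dot Y|/k$. Using $\partial_t^2=-k^2-\Box$, we find $r_2,r_2'=O(k^{5/3}\|Y\|)$ and $r_4,r_4'=O(k^{7/3}\|Y\|)$. Hence

$$\ddot Y+k^2Y=-k^{4/3}A(t)Y+O(k\|Y\|),\qquad A=\begin{pmatrix}0&1&0\\0&0&A_1\\A_2&0&0\end{pmatrix}\oplus0_3 .\tag{4.7}$$

The amplitudes $Y_\pm=e^{\mp ikt}\big(Y\pm\dot Y/(ik)\big)$ obey

$$\dot Y_\pm=\pm\tfrac i2k^{1/3}A\left(Y_\pm+e^{\mp2ikt}Y_\mp\right)+O(\|Y\|).$$

The substitution $X_\pm=Y_\pm+\frac14k^{-2/3}e^{\mp2ikt}AY_\mp$ removes the oscillating term. The vector $X=(X_+,X_-)$ has norm uniformly comparable to $\|Y\|$, and

$$\dot X=\left[k^{1/3}\mathcal A(t)+O(1)\right]X,\qquad\mathcal A=\tfrac i2\operatorname{diag}(A,-A).\tag{4.8}$$

The nonzero eigenvalues of $A$ are the three cube roots of $A_1A_2$. Therefore $\mathcal A(0)$ is diagonalizable, and two of its eigenvalues have real part

$$\gamma=\tfrac{\sqrt3}4\,|A_1A_2|^{1/3}\big|_{t=0}>0 .\tag{4.9}$$

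All other eigenvalues have nonpositive real part. Split $X=X_u+X_c$ accordingly, and use a norm in which the eigenvectors are orthonormal. Given $\epsilon>0$, there is a $T>0$ such that, for $|t|\le T$ and all large $k$,

$$\frac{d|X_u|}{dt}\ge\gamma k^{1/3}\left(|X_u|-\epsilon|X|\right),\qquad\frac{d|X_c|}{dt}\le\epsilon\gamma k^{1/3}|X| .\tag{4.10}$$

Fix a small $\eta>0$ and take $\epsilon\ll\eta$. The cones $|X_c|\le\eta|X_u|$ and $|X_c|\le2\eta|X_u|$ are then preserved forward in time. Inside them, $|X_u|$ grows at least as fast as $\exp(\frac12\gamma k^{1/3}t)$.

It remains to impose the constraints. Start a solution in the narrower cone at $t=-T$, and normalize it by $|X(0)|=1$. At $t=-T$ the solution is exponentially small in $k^{1/3}$, and hence so is $\delta\mathcal C_{AB}$. The conservation law makes $|\delta\mathcal C_{tt}\pm\delta\mathcal C_{tz}|$ constant in time, so the violation is also exponentially small at $t=0$.

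The constraints contain more than two derivatives of $\nu$ only through the tracefree covariant Hessian of $\bar\alpha D$, which comes from varying the curvature of the two-metric. A change of $(Y_5,\dot Y_5/k)$ alone therefore changes $(\delta\mathcal C_{tt},\delta\mathcal C_{tz})$ through a nonzero multiple of the matrix

$$k^{10/3}\left[\operatorname{diag}(-1,i)+O(1/k)\right].$$

This matrix is invertible. An exponentially small change of the data at $t=0$ thus enforces both constraints exactly, and it leaves the data in the wider cone.

Finally, $I=\dot\psi\,\delta\phi-\dot\phi\,\delta\psi$ is gauge invariant. The two growing eigenvectors lie in different blocks of $\mathcal A$, and each has a nonzero third component. For small $\eta$ and large $k$, it follows that $|I|+|\dot I|/k\ge c\,k^{2/3}|X|$ in the cone, with $c>0$. We have constructed exact solutions of all the linearized equations with $\|Y(0)\|=O(1)$ and

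$$|I(T)|+|\dot I(T)|/k\ \ge\ c'\exp\!\left(\tfrac12\gamma Tk^{1/3}\right).\tag{4.11}$$

Thus *every theory of this family has pathology (B), although all its characteristics are null.* A polynomial example is $f=R+\alpha_0W+\kappa(R+\alpha_1W)^2$ with $\kappa\alpha_1\neq0$.

## V. Theories without the spin-2 ghost and the classification

### A. The case $w\equiv0$

By (2.1) and (2.2), $w\equiv0$ means that $f=f(R,\mathcal G)$. Put $\phi=f_R$, $\xi=f_{\mathcal G}$ and $\mathcal U=\phi R+\xi\mathcal G-f$. If $\xi$ is constant, $f$ has the form (1.1), so suppose that it is not. Superluminal tensor modes are known in particular models [9]. We show that they occur in all of them at arbitrarily small curvature.

Where the Hessian of $f$ has locally constant rank, equal to one or two, the theory is equivalent to $\phi(\chi)R+\xi(\chi)\mathcal G-\mathcal U(\chi)$ with that many scalars $\chi$. Take

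$$g=\varepsilon(-du^2+a_3^2d\zeta^2)+a_1^2dx^2+a_2^2dy^2,\qquad\varepsilon=\pm1,\tag{5.1}$$

with all functions depending on $u$. The sectional curvatures are $L_i=\varepsilon\ddot a_i/a_i$ and $K_i=\varepsilon\dot a_j\dot a_l/(a_ja_l)$, where $\{i,j,l\}=\{1,2,3\}$. They give $R=2\sum(K_i+L_i)$ and $\mathcal G=8\sum K_iL_i$. Any nonzero $K_i$ can be realized, provided $\varepsilon=\operatorname{sign}(K_1K_2K_3)$.

At $u=0$ we set $\dot\chi=0$ and define $c=\mathcal U/(2\phi)$, $\Phi=\varepsilon\ddot\phi/\phi$ and $\Xi=4\varepsilon\ddot\xi/\phi$. The metric equations at this point are

$$\sum_iK_i=c,\qquad L_j+L_l+(1+\Xi)K_i+\Phi=c .\tag{5.2}$$

For prescribed $(R,\mathcal G)$, they are solved by $L_i=(1+\Xi)K_i+\frac12R-2c+\Phi$, provided that $\sum K_i=c$ and

$$R-4c+3\Phi+c\,\Xi=0,\qquad\mathcal G=8(1+\Xi)\sum_iK_i^2+8c\left(\tfrac12R-2c+\Phi\right).\tag{5.3}$$

The scalar equations then hold by the definition of $\mathcal U$.

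The second derivatives enter the evolution equations through (5.2), with $\ddot\chi$ multiplied by $v_i=\phi_\chi+4K_i\xi_\chi$, and through $\sum v_iL_i$ in the scalar equations. Eliminating the $L_i$ shows that these data extend to a solution if

$$\tfrac12\Big(\sum_iv_i\Big)^2-\sum_iv_i^2\quad\text{is nondegenerate on the span of the vectors }v.\tag{5.4}$$

The perturbation $h_{xy}(u,\zeta)$ decouples by parity and has $\delta\chi=0$. Its principal part depends only on $\phi$ and $\nabla_a\nabla_b\xi$, and at $u=0$ the latter has only a $uu$ component. Its characteristic equation is therefore that of the cosmological tensor mode [9] with $\dot\xi=0$, namely $k_u^2=(1+\Xi)k_\zeta^2$ in orthonormal components. The squared speed is $(1+\Xi)^\varepsilon$. It suffices to find data with small $\Xi\ne0$ and $\varepsilon=\operatorname{sign}\Xi$.

Since $d\mathcal U=R\,d\phi+\mathcal G\,d\xi$, the function $c$ vanishes to second order at the origin. The equation $R=4c$ thus defines an analytic curve $\Gamma$ on which $R=O(\mathcal G^2)$. At a point of $\Gamma$ with small $\mathcal G>0$, take $\Phi=\Xi=0$. The allowed $K_i$ form the circle

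$$\sum_iK_i=c,\qquad\sum_i(K_i-c/3)^2=\mathcal G/8-c^2/3 .$$

Because $|c|\ll\sqrt{\mathcal G}$, the product $K_1K_2K_3$ takes both signs on this circle. This persists at nearby points and for small $\Phi,\Xi$, so either sign of $\varepsilon$ is available. It remains to obtain $\Xi\neq0$ together with (5.4).

If the Hessian has generic rank two, choose a nearby point where it is invertible. Then $\Xi$ is free and (5.3) determines $\Phi$. The vectors $v$ span the plane of $(1,1,1)$ and $(K_i-c/3)$, on which (5.4) holds.

If the generic rank is one, $(\phi_\chi,\xi_\chi)$ is proportional to a nonzero column of the Hessian. The first equation of (5.3) becomes

$$\varepsilon\ddot\chi\,(3\phi_\chi+4c\,\xi_\chi)=\phi\,(4c-R).\tag{5.5}$$

Suppose first that the Hessian does not vanish identically on $\Gamma$. On this curve, (5.4) reads

$$(3\phi_\chi+4c\,\xi_\chi)^2\neq\xi_\chi^2\,(12\mathcal G-32c^2).$$

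This holds for small $\mathcal G>0$. Indeed, the two sides cannot both vanish identically, and when neither does, their orders in $\mathcal G$ have opposite parity. If $3\phi_\chi+4c\xi_\chi=0$ at the chosen point, then $\xi_\chi\ne0$ and $\ddot\chi$ is free. Otherwise we move slightly off $\Gamma$ to a point with $\xi_\chi\ne0$, where (5.5) gives a small $\Xi\ne0$.

Suppose finally that the Hessian vanishes on $\Gamma$. Then $\mathcal U=0$ there, so $\Gamma$ is the line $R=0$. Up to linear terms, $f=R^m\tilde f(R,\mathcal G)$ with $m\ge3$ and $\tilde f(0,\mathcal G)\not\equiv0$. Just off a generic point of $\Gamma$ we can take $\chi=\phi$, and $\xi_\chi=f_{R\mathcal G}/f_{RR}=O(R)$ is generically nonzero. Condition (5.4) holds, and (5.5) again gives a small $\Xi\neq0$.

Pathology (A) therefore occurs in every case.

### B. The surviving theories

For completeness we adapt the argument of [6,7] to the theories (1.1). Consider a vacuum solution with $F'\ne0$ and $F''\ne0$, and regard $R$ as a function of $\phi=F'$. Here $\Box$ is again the covariant wave operator. For $\alpha=0$ the theory is conformal to General Relativity with a minimally coupled scalar.

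For $\alpha\neq0$, the Weyl term contributes the Bach tensor. This is traceless and, up to terms quadratic in the curvature, proportional to $\Box S_{ab}-\frac13(\nabla_a\nabla_b-\frac14g_{ab}\Box)R$. The trace equation is therefore $3\Box\phi=2F-\phi R$, and the traceless equation is a wave equation for $S_{ab}$. Linearizing in harmonic gauge gives

$$\Box h=\{h,\delta\phi,\delta S_{ab}\},\qquad\Box\delta\phi=\{h,\nabla h,\delta\phi\},\qquad\Box\delta S_{ab}=\{\nabla^{\le2}h,\nabla^{\le2}\delta\phi,\delta S_{ab}\},\tag{5.6}$$

where braces denote linear combinations with smooth coefficients.

Differentiating the first two equations once yields a closed system for $(h,\nabla h,\delta\phi,\nabla\delta\phi,\delta S_{ab})$, with principal part $\Box$ and sources of at most first order. The standard energy estimate bounds every perturbation by its Cauchy data, with the domain of dependence of $g$. If $F$ is linear, the trace equation fixes $R$, and the same argument applies without $\delta\phi$.

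Collecting Sects. III, IV and V, we have proved the following.

**Theorem.** *Let $f(R,P,Q)$ be real analytic near the origin, with $f(0)=0$ and $f_R(0)>0$.*

1. *If $f$ is not of the form (1.1), then for every $\epsilon>0$ there is a local analytic vacuum solution, with Riemann components smaller than $\epsilon$ in an orthonormal frame, on which (A) or (B) occurs.*
2. *If $f$ is of the form (1.1), consider any vacuum solution on which $F'\ne0$, and on which $F''\ne0$ unless $F$ is linear. Up to gauge, its linear perturbations propagate within the light cone and depend continuously on their Cauchy data.*

## VI. Conclusions

The flat space spectrum of [2] depends on two masses. On a curved background, the propagation of the same eight modes depends on the whole Hessian of the Lagrangian, through Eqs. (2.6) and (2.8). Requiring causal and well-posed propagation reduces an arbitrary function of three invariants to a function of $R$ and one dynamical constant. In particular, the only surviving theory without the spin-2 ghost is $f(R)$ gravity, up to the topological term.

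The characteristic speeds alone do not give this result. The theories of Sect. IV B have exactly the characteristics of quadratic gravity. They show that the weak hyperbolicity found in [12] can become an actual instability, driven by the lower order terms of a covariant action.

The theorem has definite limits. It concerns analytic functions of $R$, $P$ and $Q$ in four dimensions, and it measures speeds against the metric $g$. The backgrounds are local, and we control their curvature but not its derivatives. The pathologies appear at high frequency, so they do not forbid using a general $f$ as an effective theory below a cutoff, or regularizing it as in [11]. Nor does well-posedness remove the ghost when $\alpha\ne0$.

When the massive modes are treated as genuine solutions of the fourth order equations at all frequencies, however, (1.1) is the only class that can be causal and well posed on all weakly curved vacuum backgrounds. Whether the same rigidity holds for general functions of the Riemann tensor is not settled here.

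## References

[1] B. P. Abbott *et al.*, Astrophys. J. Lett. **848**, L13 (2017).

[2] C. Bogdanos, S. Capozziello, M. De Laurentis and S. Nesseris, Astropart. Phys. **34**, 236 (2010), arXiv:0911.3094.

[3] K. S. Stelle, Gen. Rel. Grav. **9**, 353 (1978); A. Hindawi, B. A. Ovrut and D. Waldram, Phys. Rev. D **53**, 5597 (1996); T. Chiba, JCAP **03**, 008 (2005).

[4] P. Bueno, P. A. Cano, V. S. Min and M. R. Visser, Phys. Rev. D **95**, 044010 (2017).

[5] M. Crisostomi, K. Noui, C. Charmousis and D. Langlois, arXiv:1710.04531.

[6] P. Teyssandier and P. Tourrenc, J. Math. Phys. **24**, 2793 (1983).

[7] D. R. Noakes, J. Math. Phys. **24**, 1846 (1983).

[8] M. Ali and V. Suneeta, arXiv:2502.16527.

[9] A. De Felice, M. Hindmarsh and M. Trodden, arXiv:astro-ph/0604154; A. De Felice, J.-M. Gérard and T. Suyama, arXiv:1005.1958.

[10] A. Gruzinov and M. Kleban, arXiv:hep-th/0612015.

[11] P. Figueras, A. Held and Á. D. Kovács, arXiv:2407.08775.

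[12] F. Thaalba, F. Abalos and M. Bezares, arXiv:2607.11879.

[13] J. Gasqui, Compositio Math. **47**, 43 (1982).

[14] H. S. Reall, N. Tanahashi and B. Way, Class. Quantum Grav. **31**, 205005 (2014).

[15] G. T. Horowitz and A. R. Steif, Phys. Rev. Lett. **64**, 260 (1990).

[16] T. Delsate, D. Hilditch and H. Witek, Phys. Rev. D **91**, 024027 (2015).
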